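\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dx}{\mathrm{d}x}
\newcommand{\dy}{\mathrm{d}y}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\g}{\mathfrak g}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\LL}{\mathtt L}

\title[A short proof of the Harnack inequality without time gap]{A Short Proof of the Harnack Inequality without Time Gap for Nonlocal Doubly Nonlinear Parabolic Equations}
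\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{35B65, 35R11, 35K55}
\keywords{Harnack inequality, doubly nonlinear, nonlocal, De Giorgi iteration}

\begin{abstract}
We give a short, self-contained proof of the Harnack inequality without a time gap of Cassanello, De Filippis and Stanko, in the whole range $p>1$, $0<q<\frac{N(p-1)}{(N-sp)_+}$. It uses one energy inequality and the Sobolev embedding. No comparison principle is needed, so the kernel may depend measurably on time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\begin{center}
\begin{minipage}{12cm}
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}
\noindent
This paper concerns nonnegative weak solutions of
\begin{equation}\label{PDE}
\partial_tu^q-\mathcal L^s_{K,p}u=0\qquad\text{in }\Omega_T:=\Omega\times(0,T].
\end{equation}
Here $\Omega\subset\R^N$ is bounded and open, $N\geq2$, $s\in(0,1)$, $p>1$, $q>0$, and
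\[
-\mathcal L^s_{K,p}u(x,t):=2\,\mathrm{P.V.}\int_{\R^N}|u(x,t)-u(y,t)|^{p-2}\big(u(x,t)-u(y,t)\big)K(x,y,t)\,\dy .
\]
Of the kernel we ask only that it be measurable and that, for some $\LL\geq1$,
\begin{equation}\label{kernel}
\frac{\LL^{-1}}{|x-y|^{N+sp}}\leq K(x,y,t)=K(y,x,t)\leq\frac{\LL}{|x-y|^{N+sp}}\qquad\text{almost everywhere.}
\end{equation}
Throughout, the exponents satisfy
\begin{equation}\label{range}
q<\frac{N(p-1)}{(N-sp)_+},
\end{equation}
which is a restriction only if $q>p-1$ and $sp<N$. Our aim is a simple proof of the following theorem. For kernels independent of time it is due to Cassanello, De Filippis and Stanko \cite[Theorem~1.1]{CDS}.

\begin{theorem}[Harnack inequality without time gap]\label{main}
Assume \eqref{kernel} and \eqref{range}. There are constants $\mathfrak s\in(0,1)$ and $\mathfrak c,\mathfrak a>1$, depending only on $N,s,p,q,\LL$, with the following property. Let $u$ be a continuous, globally nonnegative weak solution of \eqref{PDE}, let $u_o:=u(x_o,t_o)>0$ and $\rho>0$, and put $\theta:=u_o^{q+1-p}\rho^{sp}$. If
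\[
B_{16\rho}(x_o)\times[t_o-\mathfrak a\theta,\,t_o+\mathfrak a\theta]\Subset\Omega_T,
\]
then
\begin{equation}\label{harnack}
\sup_{B_\rho(x_o)\times(t_o-\mathfrak s\theta,\,t_o)}u\leq\mathfrak c\inf_{B_\rho(x_o)\times(t_o,\,t_o+\mathfrak s\theta)}u .
\end{equation}
\end{theorem}

\noindent
In \cite{CDS} the two diffusion regimes have separate proofs. For $q\leq p-1$, a positivity estimate with moving levels is combined with an extension of the local upper bound of \cite{SSYslow}. For $q>p-1$, the argument splits according to the size of the tail. When the tail is small, it solves an auxiliary Cauchy--Dirichlet problem and calls on the comparison principle of \cite{Str}, the $L^q$--$L^q$ and $L^q$--$L^\infty$ estimates of \cite{SZ}, and the expansion of positivity of \cite{MY}.

Of these ingredients we keep only the positivity estimate, and we prove it below. The one external result that we use is the fractional Sobolev embedding. Both sides of \eqref{harnack}, in all regimes, come from rescaling one statement: \emph{a solution that is small at one point is bounded in a cylinder below that point}. More precisely, if $\inf_{B_1}u(\cdot,0)$ is small enough, we show in turn that
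\begin{equation}\label{plan}
\int_{-2\delta}^0\int_{\R^N}\frac{u^{p-1}(y,t)}{(1+|y|)^{N+sp}}\,\dy\,\dt\leq\gamma,\qquad
\int_{-2\delta}^{-\delta}\int_{B_2}u^r\,\dx\,\dt\leq\gamma,\qquad
\sup_{B_1\times[-\delta,0]}u\leq\gamma .
\end{equation}
Here $\delta$ and $\gamma$ are structural constants, and $r$ is slightly smaller than $q$.

The first bound is the positivity estimate of \cite{CDS}. The second follows at once from the first if $q\leq p-1$, and is the main new step otherwise. We raise the truncation level $k$ in $\iint\min\{u,k\}^r$ dyadically, and \eqref{range} is exactly the condition that makes the increments summable. This replaces the auxiliary problem, the comparison principle and the expansion of positivity. The third bound is a De Giorgi iteration whose levels decrease only during the earlier half of the time interval. The $L^r$-bound is therefore needed only on that half, and no integral Harnack inequality is required to carry it up to time $0$.

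\begin{remark}[Time-dependent kernels]
The comparison principle is the reason why \cite[Theorem~1.1]{CDS} is stated for $K=K(x,y)$. Kernels depending on time are treated in \cite[Corollary~4.4]{CDS} under the stronger condition $N(q+1-p)<sp(p-1)$, which also appears in \cite{SSYfast}. For such kernels, Theorem~\ref{main} seems to be new in the rest of the range \eqref{range}. Those two results also allow a small negative tail, which we do not consider here.
\end{remark}

\noindent
Let us indicate related work and the origin of the techniques. For local equations we refer to \cite{DGV,BDGLS}; comparison arguments are used there too in the fast diffusion regime, as they are for the weak Harnack inequality in \cite{GLL}. Linear nonlocal equations are treated in \cite{KW,LW}, the case $q=1$, $p>2$ in \cite{Liao,Pra}, and the nonlocal Trudinger equation in \cite{CN}. Harnack inequalities with a time gap for \eqref{PDE} are proved in \cite{SSYslow,SSYfast}. Absorbing the tail into a time-dependent level is an idea of Kassmann and Weidner \cite{KW}. Producing positivity from a rising level is the idea of \cite[Lemma~3.2]{CDS}, which builds on Liao \cite{Liao} and exploits the additional good term in the nonlocal energy inequality, known from \cite{CCV,Coz}. Testing with negative powers goes back to Moser \cite{Mos}; see \cite{FK,DKP14} for nonlocal versions, and \cite{KLP,GKM} for the integrability of supersolutions of local equations by way of truncations.

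\medskip
\noindent
Section~\ref{sec2} contains the energy inequality and a De Giorgi lemma. The first two bounds in \eqref{plan} are proved in Section~\ref{sec3}. The third bound and Theorem~\ref{main} are proved in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

\subsection*{Notation}
The \emph{data} are $N,s,p,q,\LL$. The letter $\gamma$ stands for positive constants depending only on the data, and the same dependence is understood in $\lesssim$, $\gtrsim$ and $\approx$. We write $z_\pm:=\max\{\pm z,0\}$, $B_\rho:=B_\rho(0)$, and
\[
\d\mu:=\frac{\dx\,\dy}{|x-y|^{N+sp}},\qquad
[v]_B^p:=\iint_{B\times B}|v(x)-v(y)|^p\,\d\mu,\qquad
\cP(t):=\int_{\R^N}\frac{u^{p-1}(y,t)}{(1+|y|)^{N+sp}}\,\dy .
\]
The time variable is often omitted. Note that $\int_{B_4}u^{p-1}\,\dx\lesssim\cP$.

Set
\[
\sigma:=q+1-p .
\]
Condition \eqref{range} says that $\sigma<q\min\{1,sp/N\}$. We can therefore fix, in terms of the data, numbers $0<\nu<\min\{1,sp/N\}$ and $0<\alpha<\min\{1,q\}$ such that
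\begin{equation}\label{rnu}
r:=q-\alpha\qquad\text{satisfies}\qquad r\nu>\sigma_+ .
\end{equation}
This is the only way in which \eqref{range} is used.

We use the notion of solution of \cite{CDS}. Let $W_0^{s,p}(D)$ consist of the functions in $W^{s,p}(\R^N)$ that vanish outside $D$, and put
\[
\cE_t(\phi):=\iint_{\R^N\times\R^N}|u(x,t)-u(y,t)|^{p-2}\big(u(x,t)-u(y,t)\big)\big(\phi(x)-\phi(y)\big)K(x,y,t)\,\dx\,\dy .
\]

\begin{definition}
A measurable $u:\R^N\times(0,T]\to[0,\infty)$ is a globally nonnegative weak solution of \eqref{PDE} if
\[
u\in C_{\rm loc}\big((0,T];L^{q+1}_{\rm loc}(\Omega)\big)\cap L^p_{\rm loc}\big((0,T];W^{s,p}_{\rm loc}(\Omega)\big),\qquad\cP\in L^1_{\rm loc}\big((0,T]\big),
\]
and
\begin{equation}\label{weak}
\int_Du^q\phi\,\dx\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int_Du^q\partial_t\phi\,\dx\,\dt+\int_{t_1}^{t_2}\cE_t\big(\phi(\cdot,t)\big)\,\dt=0
\end{equation}
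for all $[t_1,t_2]\subset(0,T]$, all open $D\Subset\Omega$ and all $0\leq\phi\in L^p_{\rm loc}((0,T];W_0^{s,p}(D))\cap W^{1,q+1}_{\rm loc}((0,T];L^{q+1}(D))$.
\end{definition}

\noindent
For a compact interval $I$, a \emph{solution on $\overline B_4\times I$} means a globally nonnegative weak solution in a cylinder containing $\overline B_4\times I$, continuous in that cylinder, for some kernel satisfying \eqref{kernel}. If $u$ solves \eqref{PDE} and $h,\rho>0$, then
\begin{equation}\label{scaling}
h^{-1}u\big(x_o+\rho x,\ t_*+h^\sigma\rho^{sp}t\big)
\end{equation}
solves an equation of the same form, whose kernel satisfies \eqref{kernel} with the same $\LL$.

For $1\leq\rho<R\leq4$, the \emph{cut-off between $B_\rho$ and $B_R$} is $\xi(x):=\min\{1,(R-|x|)_+/(R-\rho)\}$. Treating $|y|\leq8$ and $|y|>8$ separately, one finds
\begin{equation}\label{cutoff}
\int_{\R^N}\frac{|\xi(x)-\xi(y)|^p}{|x-y|^{N+sp}}\,\dx\lesssim\frac{(R-\rho)^{-p}}{(1+|y|)^{N+sp}}\qquad\text{for all }y\in\R^N .
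\end{equation}

\subsection*{Useful results}
Since $\nu<\min\{1,sp/N\}$, the space $W^{s,p}(B_1)$ embeds continuously in $L^{p/(1-\nu)}(B_1)$; see \cite[Theorems 6.7, 6.10 and 8.2]{DPV}. By scaling and Chebyshev's inequality, for $v\in W^{s,p}(B_\rho)$, $1\leq\rho\leq4$ and $l>0$,
\begin{equation}\label{sobolev}
l^p\,\big|\{v\geq l\}\cap B_\rho\big|^{1-\nu}\lesssim[v]_{B_\rho}^p+\int_{B_\rho}|v|^p\,\dx .
\end{equation}

We shall test the equation with $\xi^p(f(u)-f(k))_\pm$, where either $f(z)=z$ or $f(z)=-(1+z)^{-\alpha}$. For $z,k\geq0$, let
\[
\g_\pm(z,k):=\pm q\int_k^z\zeta^{q-1}\big(f(\zeta)-f(k)\big)_\pm\,\d\zeta\geq0 .
\]

\begin{lemma}[Energy inequality]\label{energy}
Let $u$ be a solution on $\overline B_4\times[t_1,t_2]$, let $k:[t_1,t_2]\to[0,\infty)$ be absolutely continuous, and let $\xi$ be the cut-off between $B_\rho$ and $B_R$. Put $w:=(f(u)-f(k))_\pm$ and
\begin{align*}
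\cD(t)&:=\iint_{\R^N\times\R^N}\xi^p(x)\big(w(x)-w(y)\big)_+|u(x)-u(y)|^{p-1}\,\d\mu,\\
\cR(t)&:=\iint_{\{w(x)>w(y)>0\}}w(y)\bigg(\frac{w(x)\,|u(x)-u(y)|}{w(x)-w(y)}\bigg)^{p-1}|\xi(x)-\xi(y)|^p\,\d\mu .
\end{align*}
Then
\begin{equation}\label{en}
\int_{B_R}\xi^p\g_\pm(u,k)\,\dx\Big|_{t_1}^{t_2}+\frac1\LL\int_{t_1}^{t_2}\cD\,\dt
\leq\gamma\int_{t_1}^{t_2}\cR\,\dt\mp\int_{t_1}^{t_2}\!\!\int_{B_R}\xi^pf'(k)\,k'\,(u^q-k^q)_\pm\,\dx\,\dt .
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: The time derivative.} We use convexity, as in \cite{AL}. As a function of $z^q$, $\g_\pm(z,k)$ is convex with derivative $\pm(f(z)-f(k))_\pm$. Moreover, $\partial_k\g_\pm(z,k)=\mp f'(k)(z^q-k^q)_\pm$ is continuous. Put $\phi(t):=\xi^pw(\cdot,t)$ and $G(t):=\int\xi^p\g_\pm(u(\cdot,t),k(t))\,\dx$. For almost every $t\in(t_1+\eps,t_2)$ we may use \eqref{weak} on $[t-\eps,t]$ with the time-independent test function $\phi(t)$. This gives
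\begin{equation}\label{difference}
G(t)-G(t-\eps)\leq\mp\int_{t-\eps}^t\cE_\tau(\phi(t))\,\d\tau+\int_{t-\eps}^tk'(\tau)\int_{B_R}\xi^p\,\partial_k\g_\pm\big(u(x,t-\eps),k(\tau)\big)\,\dx\,\d\tau .
\end{equation}
Let $B$ be a ball slightly larger than $B_4$. For $\psi$ vanishing outside $B_4$,
\[
|\cE_\tau(\psi)|\leq\LL\,[u(\cdot,\tau)]_B^{p-1}[\psi]_B+C\big(1+\cP(\tau)\big)\|\psi\|_\infty,
\]
with $C$ independent of $\tau$ and $\psi$. Since $\phi\in L^p(t_1,t_2;W^{s,p}(B))\cap C([t_1,t_2];L^\infty(B))$, its Steklov averages converge to $\phi$ in the first space, and boundedly in $L^\infty(B)$ at each interior time. We may thus divide \eqref{difference} by $\eps$, integrate over $t\in(t_1+\eps,t_2)$, apply Fubini's theorem and let $\eps\to0$. The result is
\[
G(t_2)-G(t_1)\pm\int_{t_1}^{t_2}\cE_t(\phi(t))\,\dt\leq\mp\int_{t_1}^{t_2}\!\!\int_{B_R}\xi^pf'(k)\,k'\,(u^q-k^q)_\pm\,\dx\,\dt .
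\]

\textit{Step 2: The diffusion term.} If $w(x)=w(y)$, then either both values vanish or $u(x)=u(y)$, so such pairs do not contribute to $\cE_t(\phi)$. If $w(x)>w(y)$, then $\pm(u(x)-u(y))>0$. By symmetry,
\[
\pm\cE_t(\phi)=2\iint_{\{w(x)>w(y)\}}|u(x)-u(y)|^{p-1}\big(\xi^p(x)w(x)-\xi^p(y)w(y)\big)K\,\dx\,\dy .
\]
Convexity gives $(a+b)^p\leq(1-\vartheta)^{1-p}a^p+\vartheta^{1-p}b^p$ for $a,b\geq0$ and $0<\vartheta<1$. Taking $\vartheta=\eps/\gamma$, we obtain the inequality (cf.\ \cite[Lemma~3.1]{DKP16})
\[
\xi^p(y)\leq(1+\eps)\xi^p(x)+\gamma\eps^{1-p}|\xi(x)-\xi(y)|^p,\qquad0<\eps\leq1 .
\]
With $\eps=(w(x)-w(y))/(2w(x))$ it yields
\[
\xi^p(x)w(x)-\xi^p(y)w(y)\geq\tfrac12\xi^p(x)\big(w(x)-w(y)\big)-\gamma\,w(y)\Big(\frac{w(x)}{w(x)-w(y)}\Big)^{p-1}|\xi(x)-\xi(y)|^p .
\]
Hence $\pm\cE_t(\phi)\geq\cD/\LL-\gamma\cR$, and \eqref{en} follows.
\end{proof}

\noindent
Except in the proof of Lemma~\ref{integrability}, we take $f(z)=z$. Then $|u(x)-u(y)|\geq|w(x)-w(y)|$, with equality if both values of $w$ are positive. Also, $\xi(x)=\xi(y)$ unless one of the two points lies in $B_R$. Therefore
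\begin{equation}\label{DR}
\cD\geq\tfrac12[w]_{B_\rho}^p,\qquad
\cR\leq\iint_{B_R\times\R^N}w(x)\max\{w(x),w(y)\}^{p-1}|\xi(x)-\xi(y)|^p\,\d\mu .
\end{equation}
The following form of De Giorgi's iteration will be used once with each sign.

\begin{lemma}[De Giorgi iteration]\label{DG}
Let $u$ be a solution on $\overline B_4\times I$. Let $M>0$, $b>1$, and let $\omega:I\to[1,\infty)$ be bounded and measurable. For $n\geq0$, let $B^n$ be decreasing balls centered at $0$ with radii in $[1,2]$, let $k_n:I\to[0,\infty)$ be continuous, and put
\[
w_n:=(u-k_n)_\pm,\qquad a_n(t):=\big|\{w_n(\cdot,t)>0\}\cap B^n\big|,\qquad Y_n:=\int_I\omega\,a_n\,\dt .
\]
Assume that, for every $n$,
\begin{itemize}
\item[(i)] in $B^0\times I$ we have $u,k_n\leq M$ where $w_n>0$, and $w_n\geq b^{-n-1}M$ where $w_{n+1}>0$;
\item[(ii)] $\displaystyle\sup_{t\in I}\int_{B^{n+1}}\g_\pm(u,k_n)\,\dx+\int_I[w_n]^p_{B^{n+1}}\,\dt\leq b^{n+1}M^pY_n$.
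\end{itemize}
There is $\eps_o>0$, depending only on the data and $b$, such that $Y_n\to0$ whenever
\begin{equation}\label{small}
\|\omega\|_\infty\big(M^{-\sigma}Y_0\big)^\nu\leq\eps_o .
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq z'\leq z\leq M$ we have $z^q-(z')^q\geq\min\{1,q\}(z-z')^{q+1}/M$. Hence, where $w_n>0$,
\[
\g_\pm(u,k_n)\geq\frac{w_n}2\,\Big|u^q-\Big(\frac{u+k_n}2\Big)^q\Big|\gtrsim\frac{w_n^{q+2}}M .
\]
We insert this bound and \eqref{sobolev}, with $l=b^{-n-1}M$, into (ii). Using (i) and $\int_{B^{n+1}}w_n^p\,\dx\leq M^pa_n$, we get
\[
\sup_Ia_{n+1}\lesssim b^{(q+3)(n+1)}M^{-\sigma}Y_n,\qquad\int_Ia_{n+1}^{1-\nu}\,\dt\lesssim b^{(p+1)(n+1)}Y_n .
\]
Writing $a_{n+1}=a_{n+1}^\nu a_{n+1}^{1-\nu}$ and $b_1:=b^{p+q+4}$, we deduce
\[
Y_{n+1}\leq\gamma\,b_1^{n+1}\|\omega\|_\infty M^{-\sigma\nu}\,Y_n^{1+\nu}.
\]
If \eqref{small} holds with $\eps_o:=\gamma^{-1}b_1^{-1-1/\nu}$, then $Y_n\leq b_1^{-n/\nu}Y_0$ by induction.
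\end{proof}

\section{Positivity and integrability estimates}\label{sec3}
\noindent
The first lemma says that a large integral of $\cP$ makes the solution positive with no delay. It is the case of \cite[Lemma~3.2]{CDS} that we need, and the proof follows the idea given there.

\begin{lemma}[Positivity estimate]\label{positivity}
There is $\delta\in(0,1)$, depending only on the data, such that every solution on $\overline B_4\times[-2\delta,0]$ with $\inf_{B_1}u(\cdot,0)<1$ satisfies
\begin{equation}\label{Pbound}
\int_{-2\delta}^0\cP\,\dt\leq\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $m:=\max\{1,1/q\}$, $M:=2^m$ and $I:=[-2\delta,0]$. With $\eta\in(0,1)$ to be chosen, define
\[
F(t):=\min\Big\{2,\ \eta\int_{-2\delta}^t\cP\,\d\tau\Big\},\qquad k_n:=\big(F-1+2^{-n}\big)_+^m,\qquad B^n:=B_{1+2^{-n}} .
\]
We apply Lemma~\ref{DG} with the lower sign and $\omega=1$. The constants in the estimates below do not depend on $\delta$, $\eta$ or $n$. Since $u\geq0$, we have $w_n\leq k_n\leq M$ in $\R^N\times I$, and $w_n=0$ at $t=-2\delta$. Where $w_{n+1}>0$, we have $k_{n+1}>0$ and so $w_n\geq k_n-k_{n+1}\geq2^{-(n+1)m}$. This gives (i).

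For (ii), use \eqref{en} with $k=k_n$, $t_1=-2\delta$, any $t_2\in I$, and the cut-off $\xi$ between $B^{n+1}$ and $B^n$. By \eqref{DR} and \eqref{cutoff}, $\cR\lesssim2^{np}a_n$. Where $w_n>0$, since $mq\geq1$,
\[
k_n'\,(k_n^q-u^q)\leq\max\{1,q\}\,k_n^{q-1}k_n'\,w_n\lesssim\big(F-1+2^{-n}\big)^{mq-1}F'\,w_n\lesssim\eta\,\cP\,w_n .
\]
To absorb this term, let $x\in B_2$ with $w_n(x)>0$, and let $u(y)\geq2M$. Then $w_n(y)=0$, $u(y)-u(x)\geq u(y)/2$ and $|x-y|\leq2(1+|y|)$. The points $y$ with $u(y)<2M$ contribute at most $\gamma$ to $\cP$. Hence
\[
\cP\int_{B^n}\xi^pw_n\,\dx\lesssim\cD+a_n .
\]
The last term of \eqref{en} is thus at most $\gamma\eta\int_{t_1}^{t_2}(\cD+a_n)\,\dt$. We fix $\eta$ with $\gamma\eta\leq1/(2\LL)$ and absorb the integral of $\cD$, which is finite by \eqref{en}. In view of \eqref{DR}, this proves (ii), with $b$ depending only on the data.

As $Y_0\leq2\delta|B_2|$, condition \eqref{small} holds once $\delta$ is small. Then $Y_n\to0$, and by continuity $u\geq(F-1)_+^m$ everywhere in $B_1\times I$. The hypothesis forces $F(0)<2$, that is, $\int_I\cP\,\dt<2/\eta$.
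\end{proof}

\noindent
From now on $\delta$ is fixed. The next lemma passes from the exponent $p-1$ to the exponent $r$ of \eqref{rnu}.

\begin{lemma}[Integrability estimate]\label{integrability}
There is $\lambda\in(0,1]$, depending only on the data, such that every solution on $\overline B_4\times[-2\delta,0]$ with $\inf_{B_1}u(\cdot,0)<\lambda$ satisfies
\begin{equation}\label{Lr}
\int_{-2\delta}^{-\delta}\int_{B_2}u^r\,\dx\,\dt\leq\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Since $\lambda\leq1$, we have \eqref{Pbound}. If $\sigma\leq0$, then $u^r\leq1+u^{p-1}$, and we are done with $\lambda=1$. So let $\sigma>0$. For a constant $k\geq1$, put $v_k:=1+\min\{u,k\}$.

\medskip\noindent
\textit{Step 1: An estimate for the truncations.} We claim that, for $1\leq\rho<R\leq4$ and $-2\delta\leq t_1<t_2\leq0$,
\begin{equation}\label{trunc}
\int_{B_\rho}v_k^r(x,t_1)\,\dx+k^{r-\sigma}\int_{t_1}^{t_2}\big|\{u(\cdot,t)\geq k\}\cap B_\rho\big|^{1-\nu}\,\dt
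\lesssim\int_{B_R}v_k^r(x,t_2)\,\dx+\frac1{(R-\rho)^p},
\end{equation}
with a constant independent of $k$. Use Lemma~\ref{energy} with $f(z)=-(1+z)^{-\alpha}$, the lower sign and the constant level $k$, so that $w=v_k^{-\alpha}-(1+k)^{-\alpha}$. In terms of
\[
H:=\g_-(0,k)-\g_-(u,k)=q\int_0^{z}\zeta^{q-1}\big((1+\zeta)^{-\alpha}-(1+k)^{-\alpha}\big)\,\d\zeta,\qquad z:=\min\{u,k\},
\]
inequality \eqref{en} implies
\begin{equation}\label{Hineq}
\int_{B_\rho}H(x,t_1)\,\dx+\frac1\LL\int_{t_1}^{t_2}\cD\,\dt\leq\int_{B_R}H(x,t_2)\,\dx+\gamma\int_{t_1}^{t_2}\cR\,\dt .
\end{equation}
We estimate $H$, $\cR$ and $\cD$ in turn.

Clearly $0\leq H\leq\frac qrz^r$. If $z\geq1$, integrating only over $(0,z/2)$ gives
\[
H\geq(z/2)^q\big((1+z/2)^{-\alpha}-(1+z)^{-\alpha}\big)\gtrsim z^r .
\]
Thus $1+H\approx v_k^r$.

If $w(x)>w(y)>0$, then $U:=1+u(x)$ is smaller than $V:=1+u(y)$, and
\[
w(x)-w(y)=U^{-\alpha}\big(1-(U/V)^\alpha\big)\geq\alpha\,w(x)\,\frac{V-U}V .
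\]
As $w(y)\leq1$, the integrand of $\cR$ is at most $(V/\alpha)^{p-1}|\xi(x)-\xi(y)|^p$. By \eqref{cutoff},
\[
\cR\lesssim(R-\rho)^{-p}(1+\cP).
\]

Finally, $|w(x)-w(y)|\geq\alpha(1+k)^{-1-\alpha}|v_k(x)-v_k(y)|$, so that $[v_k]_{B_\rho}^p\lesssim k^{1+\alpha}\cD$. Also $\int_{B_\rho}v_k^p\,\dx\lesssim k(1+\cP)$. Since $p-1-\alpha=r-\sigma$, inequality \eqref{sobolev} with $l=1+k$ gives
\[
k^{r-\sigma}\big|\{u\geq k\}\cap B_\rho\big|^{1-\nu}\lesssim\cD+1+\cP .
\]
Inserting these estimates in \eqref{Hineq} and using \eqref{Pbound}, we obtain \eqref{trunc}.

\medskip\noindent
\textit{Step 2: Raising the level.} Let $\kappa\geq1$ be a number to be chosen. For $j\geq1$, put
\[
k_j:=2^j\kappa,\qquad\rho_j:=2+\frac1j,\qquad\tau_j:=-\delta+\frac\delta{2j},\qquad
J_j:=\int_{-2\delta}^{\tau_j}\int_{B_{\rho_j}}v_{k_j}^r\,\dx\,\dt .
\]
Both $\rho_j-\rho_{j+1}$ and $\tau_j-\tau_{j+1}$ are comparable to $j^{-2}$. Pick $t_2\in(\tau_{j+1},\tau_j)$ with $\int_{B_{\rho_j}}v_{k_j}^r(x,t_2)\,\dx\lesssim j^2J_j$, and let $a(t):=|\{u(\cdot,t)\geq k_j\}\cap B_{\rho_{j+1}}|$. By \eqref{trunc},
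\[
k_j^r\sup_{(-2\delta,\tau_{j+1})}a+k_j^{r-\sigma}\int_{-2\delta}^{\tau_{j+1}}a^{1-\nu}\,\dt\lesssim j^{2p}(1+J_j).
\]
Now $v_{k_{j+1}}=v_{k_j}$ where $u<k_j$, and $v_{k_{j+1}}\leq3k_j$ everywhere. Writing $a=a^\nu a^{1-\nu}$, we get
\begin{equation}\label{recursion}
J_{j+1}\leq J_j+(3k_j)^r\int_{-2\delta}^{\tau_{j+1}}a\,\dt\leq J_j+\gamma_1\,j^{4p}\,k_j^{\sigma-r\nu}\,(1+J_j)^2,
\end{equation}
where $\gamma_1$ depends only on the data. By \eqref{rnu}, the exponent $\sigma-r\nu$ is negative.

\medskip\noindent
\textit{Step 3: The choice of $\kappa$ and $\lambda$.} Suppose that
\begin{equation}\label{lambda}
\lambda^\sigma\leq\tfrac14,\qquad\kappa^r\lambda^{p-1}\leq1 .
\end{equation}
Lemma~\ref{positivity} applies to $\lambda^{-1}u(x,\lambda^\sigma t)$ and gives $\int_{-2\delta}^0\cP(\lambda^\sigma t)\,\dt\lesssim\lambda^{p-1}$. Hence $\cP(\bar t)\lesssim\lambda^{p-1}$ for some $\bar t\in(-\delta/2,0)=(\tau_1,0)$. Since $v_{k_1}^r\leq2^r+(3\kappa)^ru^{p-1}$, it follows that $\int_{B_4}v_{k_1}^r(x,\bar t)\,\dx\lesssim1$. We use \eqref{trunc} with $\rho=3$, $R=4$, $t_2=\bar t$, and integrate in $t_1$. This gives $J_1\leq\gamma_2$, where $\gamma_2$ depends on the data but not on $\kappa$ or $\lambda$.

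We now fix $\kappa$ so large that
\[
\gamma_1(2+\gamma_2)^2\sum_{j\geq1}j^{4p}(2^j\kappa)^{\sigma-r\nu}\leq1,
\]
and then fix $\lambda$ satisfying \eqref{lambda}. Summing \eqref{recursion}, we find by induction that $J_j\leq\gamma_2+1$ for all $j$. The domain of each $J_j$ contains $B_2\times(-2\delta,-\delta)$, so \eqref{Lr} follows by monotone convergence.
\end{proof}

\section{Harnack inequality}\label{sec4}
\noindent
It remains to turn the two integral bounds into a pointwise one. The constants $\delta$ and $\lambda$ are those of Section~\ref{sec3}.

\begin{proposition}[Backward bound]\label{backward}
There is $\Gamma\geq1$, depending only on the data, such that every solution on $\overline B_4\times[-2\delta,0]$ with $\inf_{B_1}u(\cdot,0)<\lambda$ satisfies $u\leq\Gamma$ in $B_1\times[-\delta,0]$.
\end{proposition}

\begin{proof}
For $1\leq\rho\leq2$, let $S(\rho)$ be the maximum of $u$ on $\overline B_\rho\times[-\rho\delta,0]$. It is finite by continuity. We show that, for some $\beta>0$ depending only on the data,
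\begin{equation}\label{absorb}
S(\rho)\leq\tfrac34S(R)+\gamma(R-\rho)^{-\beta},\qquad1\leq\rho<R\leq2 .
\end{equation}
The proposition then follows in the usual way (cf.\ \cite[Lemma~6.1]{Giu}): iterating \eqref{absorb} along the radii $2-\vartheta^i$, $i\geq0$, where $\vartheta^\beta=7/8$, gives $S(1)\lesssim\sum_i(6/7)^i$.

Fix $\rho<R$, and put $\eps:=R-\rho$, $M:=S(R)$ and $I:=[-R\delta,0]$. We may assume $M\geq1$. With $A\geq1$ to be chosen, let $B^n:=B_{\rho+2^{-n-1}\eps}$ and
\[
k_n(t):=\Big(\frac12-\frac1{2^{n+2}}\Big)M+\frac{(-\rho\delta-t)_+}{\eps\delta}\,M+\ell(t),\qquad
\ell(t):=\frac{AM^{1-q}}{\eps^{N+sp}}\int_{-2\delta}^t\cP\,\d\tau .
\]
The second term of $k_n$ plays the role of a cut-off in time, and $\ell$ will cancel the tail.

We apply Lemma~\ref{DG} with the upper sign. In $B_R\times I$ we have $M/4\leq k_n<u\leq M$ where $w_n>0$, and $w_n\geq2^{-n-3}M$ where $w_{n+1}>0$. This gives (i). Moreover, $w_n=0$ in $B_R$ at $t=-R\delta$.

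For (ii), use \eqref{en} with $k=k_n$, $t_1=-R\delta$, any $t_2\in I$, and the cut-off $\xi$ between $B^{n+1}$ and $B^n$. Let $x\in B^n$. If $y\in B_R$, then $w_n(y)\leq M$. If $y\notin B_R$, then $w_n(y)\leq u(y)$, $\xi(y)=0$ and $|x-y|\geq\eps(1+|y|)/7$. Hence \eqref{DR} and \eqref{cutoff} give
\[
\cR\leq\gamma\,\frac{2^{np}}{\eps^p}M^pa_n+\frac{\gamma\,\cP}{\eps^{N+sp}}\int_{B^n}\xi^pw_n\,\dx .
\]
At points of $B^n$ where $w_n>0$, we have $M^{q-1}w_n\lesssim u^q-k_n^q\leq M^q$. The second term of $k_n$ vanishes for $t\geq-\delta$. Therefore
\[
-k_n'\int_{B^n}\xi^p(u^q-k_n^q)_+\,\dx\leq\frac{M^{q+1}}{\eps\delta}\,\mathbf 1_{\{t<-\delta\}}\,a_n-\frac{A\,\cP}{\gamma\,\eps^{N+sp}}\int_{B^n}\xi^pw_n\,\dx .
\]
Fix $A$, depending only on the data, so large that the terms containing $\cP$ have a nonpositive sum in \eqref{en}. Then (ii) holds, with $b$ depending only on the data and
\[
\omega(t):=\eps^{-p}\big(1+M^\sigma\mathbf 1_{\{t<-\delta\}}\big).
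\]

We turn to \eqref{small}. Since $u>M/4$ where $w_0>0$, Chebyshev's inequality together with \eqref{Pbound} and \eqref{Lr} gives
\[
M^{-\sigma}Y_0\lesssim\eps^{-p}\big(M^{-\sigma}M^{1-p}+M^{-r}\big)=\eps^{-p}\big(M^{-q}+M^{-r}\big)\leq2\eps^{-p}M^{-r}.
\]
Using \eqref{Pbound} once more for $\ell$, we arrive at
\[
\|\omega\|_\infty\big(M^{-\sigma}Y_0\big)^\nu\lesssim\eps^{-2p}M^{\sigma_+-r\nu},\qquad\frac{\ell}M\lesssim\eps^{-N-sp}M^{-q}.
\]
Both powers of $M$ are negative, by \eqref{rnu}. Put $\beta:=\max\{2p/(r\nu-\sigma_+),\,(N+sp)/q\}$. If $M\geq\gamma\eps^{-\beta}$ with $\gamma$ large, then \eqref{small} holds and $\ell\leq M/4$. In that case $Y_n\to0$, so that
\[
u\leq\tfrac12M+\ell\leq\tfrac34M\qquad\text{in }\overline B_\rho\times[-\rho\delta,0].
\]
Otherwise $S(\rho)\leq M<\gamma\eps^{-\beta}$. This proves \eqref{absorb}.
\end{proof}

\noindent
The upper bound in the past is now Proposition~\ref{backward}, and the lower bound in the future is its contrapositive.

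\begin{proof}[Proof of Theorem~\ref{main}]
Let $h>0$ and $t_*$ be such that $\overline B_{4\rho}(x_o)\times[t_*-2\delta h^\sigma\rho^{sp},t_*]\subset\Omega_T$. Applied to the function \eqref{scaling}, Proposition~\ref{backward} states that
\begin{equation}\label{implication}
\inf_{B_\rho(x_o)}u(\cdot,t_*)<\lambda h\quad\Longrightarrow\quad u\leq\Gamma h\ \text{ in }B_\rho(x_o)\times[t_*-\delta h^\sigma\rho^{sp},\,t_*].
\end{equation}
Set
\[
\mathfrak s:=\delta\min\big\{1,(2/\lambda)^\sigma,(2\Gamma)^{-\sigma}\big\},\qquad
\mathfrak a:=1+2\max\big\{(2/\lambda)^\sigma,(2\Gamma)^{-\sigma}\big\}.
\]
With this $\mathfrak a$, the cylinders in the two applications below lie in $\Omega_T$.

First take $t_*=t_o$ and $h=2u_o/\lambda$. The hypothesis of \eqref{implication} holds, and so
\[
u\leq\frac{2\Gamma}\lambda\,u_o\qquad\text{in }B_\rho(x_o)\times(t_o-\mathfrak s\theta,t_o).
\]
Next take any $t_*\in(t_o,t_o+\mathfrak s\theta)$ and $h=u_o/(2\Gamma)$. The cylinder in \eqref{implication} contains $(x_o,t_o)$, where $u=2\Gamma h$. The conclusion of \eqref{implication} fails, hence so does its hypothesis:
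\[
\inf_{B_\rho(x_o)}u(\cdot,t_*)\geq\frac\lambda{2\Gamma}\,u_o .
\]
This proves \eqref{harnack} with $\mathfrak c=(2\Gamma/\lambda)^2$.
\end{proof}

\begin{remark}[The tail]
With $t_*=t_o$ and $h=2u_o/\lambda$, Lemma~\ref{positivity} applied to \eqref{scaling} gives
\[
\bigg(\int_{t_o-\mathfrak s\theta}^{t_o}\int_{\R^N}\frac{u^{p-1}(x,t)}{(\rho+|x-x_o|)^{N+sp}}\,\dx\,\dt\bigg)^{1/q}\lesssim u_o .
\]
This quantity may therefore be added to the left-hand side of \eqref{harnack}, at the cost of a larger $\mathfrak c$. We thus also recover the full Harnack inequality \cite[Theorem~4.3]{CDS}, now for all kernels satisfying \eqref{kernel}.
\end{remark}

\end{document}
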